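\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\EP{\mathbb{E}^{!o}}
\def\d{\mathrm{d}}
\def\p{\mathtt{P_s}}
\def\out{\mathtt{O}_*}
\def\one{\mathbf{1}}
\DeclareMathOperator{\TC}{\mathtt{TC}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{thmA}{Theorem A}

\begin{document}
\title{The Largest High-SIR Transmission Capacity of a Wireless Network
over All MAC Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The outage probability of a wireless network depends on how the medium access
control (MAC) protocol arranges the concurrent transmitters. When their density
$\eta$ is small, it typically behaves like $\gamma\eta^\kappa$. Ganti, Andrews
and Haenggi showed, under a condition on the protocol, that
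$\kappa\le\alpha\nu/2$, where $\alpha$ is the path loss exponent and $\nu$ is
the diversity order of a link. We remove the condition and find the best
constant: the least outage over all protocols is asymptotic to
$\gamma_*\eta^{\alpha\nu/2}$, where $\gamma_*$ is given by a variational formula
that does not involve the node distribution. Using the Gaussian minorants from
the recent proof of universal optimality of the triangular lattice, we evaluate
$\gamma_*$ for Nakagami-$m$ fading, for every integer $m$ if $2<\alpha\le4$ and
for $m=1,2$ if $\alpha>4$. This gives the largest high-SIR transmission capacity
in closed form. For the other integers $m$ we determine it to within one
percent. The triangular lattice is optimal in the solved cases, but we show that
it is not optimal for every fading distribution.
\end{abstract}

\section{Introduction}
A wireless network supports many simultaneous links by keeping them apart. How
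many it can support at a given reliability depends on the locations of the
nodes, on the fading, and on the MAC protocol that decides which nodes transmit.
The transmission capacity (TC) \cite{weber} measures this by the density of
successful links under an outage constraint $\epsilon$.

The TC is usually computed for one protocol at a time. Such calculations rank
the known protocols, but they do not say how much a better one could gain. That
requires a converse valid for every arrangement of transmitters, and a protocol
that meets it. This paper provides both as $\epsilon\to0$.

\subsection{Background and Related Work}
For Rayleigh fading, Giacomelli, Ganti and Haenggi \cite{ggh} described the
success probability at a small transmitter density $\eta$ by
$1-\p\sim\gamma\eta^\kappa$. Here $\kappa$ is the interference scaling exponent
and $\gamma$ the spatial contention parameter. Ganti, Andrews and Haenggi
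\cite{gah} extended this to analytic fading distributions with integer diversity
order $\nu$. Under two conditions on the protocol, B.1 and B.2, they proved
$1\le\kappa\le\alpha\nu/2$. They also showed that the Mat\'ern model of CSMA
attains the upper bound, so that its TC is $\Theta(\epsilon^{2/(\alpha\nu)})$.
These results do not identify the smallest $\gamma$. Later work \cite{guo}
treats general networks as the SIR threshold tends to zero or infinity, for a
fixed transmitter process. Lattice schedules are compared in \cite{lattice}, and
their optimality for a local capacity metric is studied by perturbation in
\cite{malik}. We know of no earlier sharp converse for the TC over all protocols.

The problem is related to energy minimization, where the existence of an
asymptotic constant is known for broad classes of short-range interactions
\cite{hsv}. Cohn and Kumar \cite{ck} conjectured that the triangular lattice
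minimizes every pair energy that is completely monotone in the squared distance.
This was proved in two 2026 preprints of OpenAI \cite{oa1,oa2}. It settles the
minimization of the \emph{mean} interference. Outage, however, is governed by the
$\nu$-th moment, which is a $(\nu+1)$-body energy and in general is not a convex
function of pair energies.

\subsection{Overview of Contributions and Organization}
Let $\TC_*(\epsilon)$ be the TC maximized over all MAC protocols. We prove that
\begin{equation}\label{eq:top}
 \TC_*(\epsilon)\sim(\epsilon/\gamma_*)^{2/(\alpha\nu)},\qquad\epsilon\to0,
\end{equation}
and identify $\gamma_*$. The contributions are as follows.
\begin{enumerate}
\item The bound $\kappa\le\alpha\nu/2$ of \cite[Theorem 2]{gah} is replaced by a
converse with the best constant. Conditions B.1 and B.2 and analyticity are not
needed, $\nu$ may be any positive real number, and the interferer fading needs
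only a moment of order $\max\{1,\nu\}$.
\item The triangular lattice is shown to give $\gamma_*$ for $\nu=1,2$ with any
fading, and for Nakagami-$m$ fading with any integer $m$ when $\alpha\le4$. The
latter case rests on a strengthening of universal optimality from the arithmetic
mean of the energy per point to a shifted harmonic mean.
\item For every $2<\alpha<4$ there is a fading model in which the square lattice
beats the triangular one. So some restriction on the fading is necessary in the
previous item.
\item In the Rayleigh model of \cite{ggh} with power-law path loss and
$\alpha\le4$, the triangular lattice is exactly optimal for every
$\epsilon\le0.39$, with no limit taken.
\end{enumerate}

Section \ref{sec:model} gives the model and Section \ref{sec:bound} the general
bound. Lattice networks are treated in Section \ref{sec:lattice}, noise in
Section \ref{sec:noise}, and the TC in Section \ref{sec:tc}. The longer proofs
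are in the appendices, and Table \ref{tab} lists the notation.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}\hline
Symbol&Description\\\hline
$\Phi$, $\Phi_t$, $\eta$& nodes, transmitters, density of transmitters\\
$\ell$, $\alpha$& path loss function and exponent\\
$R$, $\theta$, $s$& link distance, SIR threshold, $s=\theta/\ell(R)$\\
$F$, $c_0$, $\nu$& CDF of the link fading, $F(x)\sim c_0x^\nu$\\
$h$& fading of an interferer\\
$\kappa_*$& $\alpha\nu/2$\\
$\out(\eta)$& least outage probability at density $\eta$\\
$A(\Xi)$, $A_*$& interference moment of $\Xi$, and its infimum\\
$\Lambda$, $\zeta_j$& triangular lattice of unit density, and its power sums\\\hline
\end{tabular}
\caption{Notation}\label{tab}
\end{table}

\section{System Model and Metrics}\label{sec:model}
We use the model of \cite{gah}. All point processes are simple. The nodes form a
stationary point process $\Phi\subset\R^2$ of unit density that is almost surely
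nonempty. A \emph{MAC protocol of density $\eta$} selects a subset
$\Phi_t\subset\Phi$ of density $\eta$ that is jointly stationary with $\Phi$. It
may use all node locations and common randomness, but it is independent of the
fading. The path loss $\ell(x)$ is a positive non-increasing function of $\|x\|$,
finite for $x\ne o$, with $\ell(x)\sim\|x\|^{-\alpha}$ as $\|x\|\to\infty$ for
some $\alpha>2$.

\subsection{Success Probability and Transmission Capacity}
The typical transmitter is at the origin $o$, and its receiver $r(o)$ is at
distance $R$ in an independent random direction. Let $F$ be the CDF of the power
fading on this link, $\theta$ the SIR threshold, and $s=\theta/\ell(R)$. The
interferers have i.i.d.\ power fading $h_x$, distributed as $h$ and independent
of everything else. With $\EP$ denoting the reduced Palm expectation,
\begin{equation}\label{eq:outage}
 1-\p=\EP F(sI),\qquad I=\sum_{x\in\Phi_t}h_x\,\ell(x-r(o)).
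\end{equation}
Let $\out(\eta)$ be the infimum of $1-\p$ over all protocols of density $\eta$,
and define
\[ \TC_*(\epsilon)=(1-\epsilon)\sup\{\eta:\out(\eta)<\epsilon\}. \]

\subsection{Fading Distributions}
We make two assumptions.
\begin{description}
\item[F.1] $F(x)\sim c_0x^\nu$ as $x\downarrow0$, for some real $c_0,\nu>0$.
\item[F.2] $0<\E[h^{\max\{1,\nu\}}]<\infty$.
\end{description}
We write $\kappa_*=\alpha\nu/2$. In Nakagami-$m$ fading all power gains are gamma
distributed with shape $m$ and mean one. For integer $m$ this gives $\nu=m$ and
$c_0=m^m/m!$.

\subsection{Point Processes and Lattices}
For a stationary point process $\Xi$ of finite positive density, put
\[
 J=\sum_{x\in\Xi}h_x\|x\|^{-\alpha},\qquad A(\Xi)=\EP[J^\nu],\qquad
 A_*=\inf\{A(\Xi):\Xi\text{ has unit density}\}.
\]
By scaling, $A(\Xi)\ge\lambda^{\kappa_*}A_*$ if $\Xi$ has density $\lambda$. A
lattice is made stationary by a uniform random shift. Let $\Lambda$ be the
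triangular lattice of unit density. Its power sums are
\[
 \zeta_j=\sum_{v\in\Lambda\setminus\{o\}}\|v\|^{-j\alpha}
 =(3/4)^{j\alpha/4}Z(j\alpha),\qquad
 Z(t)=\sum_{(i,k)\in\Z^2\setminus\{o\}}(i^2+ik+k^2)^{-t/2}.
\]
The function $Z$ is decreasing, log-convex and greater than $6$. The classical
formula $Z(t)=6\zeta(t/2)L(t/2,\chi_{-3})$ gives $Z(4)=7.711\ldots$ and
$Z(8)=6.104\ldots$.

\section{The Sharp Bound on the Spatial Contention}\label{sec:bound}
When the transmitters are well separated, their outage is determined by $A$.

\begin{lemma}\label{lem:hard}
Fix $d>0$. If $\Xi$ is stationary and its points are at least $d$ apart, the
transmitter set $\eta^{-1/2}\Xi$ has outage probability
$\eta^{\kappa_*}(c_0s^\nu A(\Xi)+o(1))$ as $\eta\to0$, uniformly in $\Xi$.
\end{lemma}
\begin{IEEEproof} See Appendix \ref{app:general}. \end{IEEEproof}

A general protocol need not separate its transmitters, and $A$ may be infinite.
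Since a link can do no worse than fail, a protocol might try to crowd a few
transmitters together to make room for the rest. The first theorem shows that
this gains nothing to leading order.

\begin{theorem}\label{thm:general}
Under F.1 and F.2, $0<A_*<\infty$, and for every node process $\Phi$,
\[
 \out(\eta)\sim\gamma_*\eta^{\alpha\nu/2}\quad(\eta\to0),\qquad
 \gamma_*=c_0s^\nu A_*.
\]
\end{theorem}
\begin{IEEEproof} See Appendix \ref{app:general}. \end{IEEEproof}

Thus every family of protocols with $1-\p\sim\gamma\eta^\kappa$ has
$\kappa\le\alpha\nu/2$, and has $\gamma\ge\gamma_*$ in case of equality. The
bound is approached by laying a dilated template over the network and activating
one node near each template point. We next look for the best template.

\section{Triangular Lattice Networks}\label{sec:lattice}
\subsection{A Harmonic Mean Inequality}
Let $\hat g(w)=\int g(x)e^{-2\pi ix\cdot w}\d x$, and let $\Lambda^*$ be the dual
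lattice of $\Lambda$. We quote the following result.

\begin{thmA}[{\cite[Theorem 1.2]{oa2}; see also \cite{oa1}}]
For every $t>0$ there is a real radial Schwartz function $g$ on $\R^2$ with
$g(x)\le e^{-t\|x\|^2}$ and $\hat g\ge0$ everywhere, such that
$g(v)=e^{-t\|v\|^2}$ on $\Lambda\setminus\{o\}$ and $\hat g=0$ on
$\Lambda^*\setminus\{o\}$.
\end{thmA}

Its proof is computer assisted, and its authors report a Lean formalization. We
use it without reproving it. Theorems \ref{thm:general}, \ref{thm:square} and
\ref{thm:tc} do not depend on it.

Let $f(y)=\int_{(0,\infty)}e^{-ty}\sigma(\d t)$ be finite for $y>0$, where
$\sigma$ is a nonzero positive measure. Define
\[
 S_f=\sum_{x\in\Xi\setminus\{o\}}f(\|x\|^2),\qquad
 E_f=\sum_{v\in\Lambda\setminus\{o\}}f(\|v\|^2),\qquad
 P_f=-\sum_{v\in\Lambda\setminus\{o\}}\|v\|^2f'(\|v\|^2).
\]

\begin{theorem}\label{thm:harm}
If $P_f<\infty$, then $E_f<P_f$, and every stationary $\Xi$ of unit density
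satisfies
\begin{equation}\label{eq:harm}
 \EP\left[\frac{P_f}{P_f+S_f-E_f}\right]\le1.
\end{equation}
Consequently $\EP[S_f]\ge E_f$, and
\begin{equation}\label{eq:exp}
 \EP\big[e^{-(S_f-E_f)/b}\big]\le1\qquad\text{for all }b\ge P_f.
\end{equation}
\end{theorem}
\begin{IEEEproof} See Appendix \ref{app:harm}. \end{IEEEproof}

The inequality $\EP[S_f]\ge E_f$ is the stationary form of the universal
optimality proved in \cite{oa1,oa2}. Inequality \eqref{eq:harm} adds that
fluctuations of $S_f$ from point to point force an increase in its mean. The
proof inserts weights into the linear programming bound of \cite{ck} and
subtracts a uniform background as in \cite{cdci}. Weighted bounds on spheres
appear in \cite{weighted}. Our choice of weights imitates the reciprocal degrees
in the Caro--Wei bound for independent sets in graphs.

\subsection{Optimality of the Triangular Lattice}
Let $\chi_j$ denote the $j$-th cumulant of $h/\E[h]$.

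\begin{theorem}\label{thm:exact}
Under F.2, $A_*=A(\Lambda)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\nu\in\{1,2\}$, with any $h$ and any $\alpha>2$;
\item[(b)] $h$ is constant, with any real $\nu\ge1$ and any $\alpha>2$;
\item[(c)] $\nu\ge3$ is an integer, $2<\alpha\le4$, and
$0\le\chi_j\le(j-1)!\,\nu^{1-j}$ for $2\le j\le\nu$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof} See Appendix \ref{app:exact}. \end{IEEEproof}

A gamma variable with shape $m$ has $\chi_j=(j-1)!\,m^{1-j}$, so (c) covers every
$m\ge\nu$, and in particular Nakagami-$m$ fading.

\emph{Intuition:} Let $\E[h]=1$ and
$S_j=\sum_{x\in\Xi\setminus\{o\}}\|x\|^{-j\alpha}$. Then
\[
 \E[J^2\mid\Xi]=S_1^2+\chi_2S_2,\qquad
 \E[J^3\mid\Xi]=S_1^3+3\chi_2S_1S_2+\chi_3S_3.
\]
The first expression is convex and increasing, so universal optimality and
Jensen's inequality suffice. The second is not convex, and a negative correlation
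between $S_1$ and $S_2$ could lower its mean. The proof of (c) shows that, for
every $\nu$, the cost of such fluctuations in Theorem \ref{thm:harm} is at least
the gain.

For gamma fading outside the range of Theorem \ref{thm:exact} we have two-sided
bounds.

\begin{lemma}\label{lem:gamma}
Let $h$ be gamma distributed with shape $m>0$ and mean one, let $\nu\ge2$ be an
integer, and put $\tau=(\nu-1)/m$. For every $\alpha>2$,
\[
 (\zeta_1^2+\tau\zeta_2)^{\nu/2}\le A_*\le A(\Lambda)\le
 \zeta_1^\nu\Big(1+\frac{\tau}{2Z(\alpha)}\Big)^\nu.
\]
\end{lemma}
\begin{IEEEproof}
We may assume $S_1<\infty$ almost surely, since otherwise $A(\Xi)=\infty$. Given
$\Xi$, the cumulants of $J$ are $(j-1)!\,m^{1-j}S_j$, and its $\nu$-th moment is a
polynomial in them with nonnegative coefficients. If $S_j$ is replaced by
$S_1y^{j-1}$, this polynomial becomes the gamma moment
$\prod_{i=0}^{\nu-1}(S_1+iy/m)$. Jensen's inequality gives $S_j\ge S_1y^{j-1}$ for
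$y=S_2/S_1$. Pairing the factors $i$ and $\nu-1-i$ then yields
$\E[J^\nu\mid\Xi]\ge(S_1^2+\tau S_2)^{\nu/2}$. The lower bound follows from
Jensen's inequality and $\EP[S_j]\ge\zeta_j$. For the upper bound, the largest
term of $\zeta_1$ is $y=\zeta_1/Z(\alpha)$, so $\zeta_j\le\zeta_1y^{j-1}$. Apply
the arithmetic--geometric mean inequality to the product.
\end{IEEEproof}

\subsection{Example: On--Off Interferers}
The triangular lattice is not the answer for all fading distributions.

\begin{theorem}\label{thm:square}
Let $2<\alpha<4$. There is a $\rho\in(0,1)$ such that, for all sufficiently large
$\nu$, the fading $\P(h=1)=\rho^\nu=1-\P(h=0)$ gives $A(\Z^2)<A(\Lambda)$.
\end{theorem}
\begin{IEEEproof}
Let $T_k$ be the sum of the $k$ largest numbers $\|v\|^{-\alpha}$,
$v\in\Z^2\setminus\{o\}$, and take $\rho=T_6/T_7$. Since $T_{k+1}/T_k$ is
non-increasing, $\rho^kT_k\le\rho^6T_6$ for all $k$. Consider the $N$ nearest
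interferers. A given $k$ of them form the active set with probability at most
$\rho^{k\nu}$, and then contribute at most $T_k$. Summing over the $2^N$ sets and
using Minkowski's inequality for the remaining interferers,
\[ A(\Z^2)^{1/\nu}\le2^{N/\nu}\rho^6T_6+(T_\infty-T_N). \]
Hence $\limsup_{\nu\to\infty}A(\Z^2)^{1/\nu}\le\rho^6T_6$, where
$T_6=4+2\cdot2^{-\alpha/2}$. In $\Lambda$, the event that all six nearest
neighbors are active gives $A(\Lambda)^{1/\nu}\ge6\rho^6(3/4)^{\alpha/4}$.
Finally,
\[ (4/3)^{\alpha/4}T_6=4(4/3)^{\alpha/4}+2(1/3)^{\alpha/4}<6, \]
because the middle expression is strictly convex in $\alpha$ and equals $6$ at
$\alpha=0$ and at $\alpha=4$.
\end{IEEEproof}

\section{Effect of Noise}\label{sec:noise}
With noise, the outage probability is $\EP F(\mathtt N+sI)$, where $\mathtt N$ is
$s$ times the ratio of noise power to transmit power. The optimal constant is
then explicit for every $\alpha$ and every interferer fading of finite mean.

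\begin{cor}
If $F$ has a positive derivative at $\mathtt N$ and $0<\E[h]<\infty$, the least
outage probability over all protocols of density $\eta$ is
\[ F(\mathtt N)+(1+o(1))\,F'(\mathtt N)\,s\,\E[h]\,\zeta_1\,\eta^{\alpha/2}. \]
\end{cor}
\begin{IEEEproof}
Appendix \ref{app:general} uses only that $F$ is bounded, nonnegative,
non-decreasing and satisfies F.1. Apply Theorems \ref{thm:general} and
\ref{thm:exact}(a) to $F(\mathtt N+x)-F(\mathtt N)$, for which $\nu=1$.
\end{IEEEproof}

\section{Transmission Capacity}\label{sec:tc}
\subsection{Optimal TC with General Fading}
\begin{theorem}\label{thm:tc}
Under F.1 and F.2, for every node process $\Phi$,
\[
 \TC_*(\epsilon)\sim\Big(\frac{\ell(R)}{\theta}\Big)^{2/\alpha}
 \Big(\frac{\epsilon}{c_0A_*}\Big)^{2/(\alpha\nu)},\qquad\epsilon\to0.
\]
\end{theorem}
\begin{IEEEproof}
Independent thinning cannot increase the outage, so $\out$ is non-decreasing. Put
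$\eta_0=(\epsilon/\gamma_*)^{1/\kappa_*}$ and fix $\delta\in(0,1)$. By Theorem
\ref{thm:general},
$\out((1-\delta)\eta_0)<\epsilon<\out((1+\delta)\eta_0)$ for small $\epsilon$.
\end{IEEEproof}

\subsection{Optimal TC with Nakagami Fading}
Let $D_m$ be the coefficient of $z^m$ in $\exp(m\sum_{j\ge1}\zeta_jz^j/j)$. For
example,
\[
 D_1=\zeta_1,\qquad D_2=2\zeta_1^2+\zeta_2,\qquad
 D_3=\tfrac92\zeta_1^3+\tfrac92\zeta_1\zeta_2+\zeta_3.
\]

\begin{cor}[Nakagami-$m$ fading]
For every integer $m\ge1$ and every $\alpha>2$,
\[
 \TC_*(\epsilon)\sim C_{m,\alpha}\Big(\frac{\ell(R)}{\theta}\Big)^{2/\alpha}
 \Big(\frac{\epsilon}{D_m}\Big)^{2/(\alpha m)},
\]
where $C_{m,\alpha}=1$ if $\alpha\le4$ or $m\le2$, and $1\le C_{m,\alpha}<1.01$
otherwise.
\end{cor}
\begin{IEEEproof}
The moment--cumulant formula gives $c_0A(\Lambda)=D_m$. So by Theorem
\ref{thm:tc}, $C_{m,\alpha}=(A(\Lambda)/A_*)^{2/(\alpha m)}$, and Theorem
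\ref{thm:exact} gives the cases of equality. If $\alpha>4$, then
$6<Z=Z(\alpha)<7.72$ and $\zeta_2/\zeta_1^2\ge6/Z^2$. Lemma \ref{lem:gamma}, with
$\tau<1$, gives
\[
 C_{m,\alpha}^\alpha\le\frac{(Z+\tau/2)^2}{Z^2+6\tau}
 \le1+\frac{Z-5.75}{Z^2}<1.034<1.01^4.
\]
\end{IEEEproof}

For Rayleigh fading and $\ell(x)=\|x\|^{-4}$ we have $D_1=5.783\ldots$, so
$\TC_*(\epsilon)\approx0.416R^{-2}\sqrt{\epsilon/\theta}$. The numerical value
reported in \cite{ggh} for Mat\'ern CSMA corresponds to $A\approx10.8$. That
protocol therefore attains about $73\%$ of the optimum.

\subsection{Optimal TC at a Fixed Outage Constraint with Rayleigh Fading}
In \cite{ggh} the interference is measured at the typical point itself, that is,
$r(o)$ is replaced by $o$ in \eqref{eq:outage}. In that model we can dispense
with the limit. Define
\[
 \mathtt P_\Lambda(\eta)=\prod_{v\in\Lambda\setminus\{o\}}
 \big(1+s\eta^{\alpha/2}\|v\|^{-\alpha}\big)^{-1}.
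\]

\begin{theorem}\label{thm:finite}
In this model, let the fading be Rayleigh and $\ell(x)=\|x\|^{-\alpha}$ with
$2<\alpha\le4$. If $\mathtt P_\Lambda(\eta)\ge e^{-2/\alpha}$, then every
stationary transmitter process of density $\eta$ has
$\p\le\mathtt P_\Lambda(\eta)$, with equality for the triangular lattice. Hence,
for $0<\epsilon\le1-e^{-2/\alpha}$, the TC maximized over all stationary
transmitter processes is exactly
$(1-\epsilon)\mathtt P_\Lambda^{-1}(1-\epsilon)$.
\end{theorem}
\begin{IEEEproof}
Put $c=s\eta^{\alpha/2}$ and $f(y)=\log(1+cy^{-\alpha/2})$. Averaging over the
fading gives $\p=\EP[e^{-S_f}]$ for $\Xi=\eta^{1/2}\Phi_t$, and
$\mathtt P_\Lambda(\eta)=e^{-E_f}$. The function
\[ \log(1+c/y^2)=\int_0^\infty e^{-ty}\,\frac{2(1-\cos(t\sqrt c))}{t}\,\d t \]
is completely monotone, and $f$ is its composition with the Bernstein function
$y^{\alpha/4}$. So $f$ is completely monotone. As it vanishes at infinity, it has
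the form required in Theorem \ref{thm:harm} \cite[Chapters 1 and 3]{ssv}. From
$z/(1+z)\le\log(1+z)$ we get $P_f\le\alpha E_f/2\le1$. Now \eqref{eq:exp} with
$b=1$ is the first claim.

For the second, let $\eta_\epsilon=\mathtt P_\Lambda^{-1}(1-\epsilon)$. Lattices
of smaller density have $\p>1-\epsilon$. A process of density at least
$\eta_\epsilon$ can be dilated to density $\eta_\epsilon$ without lowering $\p$,
so it has $\p\le1-\epsilon$.
\end{IEEEproof}

\section{Conclusions}
The largest high-SIR transmission capacity over all MAC protocols has the form
\eqref{eq:top}, with a constant that is the same for every node distribution. For
Nakagami-$m$ fading with integer $m$, the triangular lattice gives this constant
whenever $\alpha\le4$ or $m\le2$. For $m\ge3$ and $\alpha>4$ we have proved only
that it is within one percent. For arbitrary fading the constant remains a
variational one, and Theorem \ref{thm:square} shows that the best transmitter
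pattern can depend on the fading.

\appendices
\section{Proofs of Lemma \ref{lem:hard} and Theorem \ref{thm:general}}
\label{app:general}
\begin{IEEEproof}[Proof of Lemma \ref{lem:hard}]
Condition on the Palm configuration. By packing,
$\sum_x\|x\|^{-\alpha}\le M$ for a constant $M=M(d,\alpha)$. Let
$\bar\nu=\max\{1,\nu\}$. Since $J$ is at most a convex combination of the
variables $Mh_x$, Jensen's inequality gives
\[
 \E[J^{\bar\nu}\one(J>2K)]\le2^{\bar\nu}\E[(J-K)_+^{\bar\nu}]
 \le2^{\bar\nu}\E[(Mh-K)_+^{\bar\nu}]\to0,\qquad K\to\infty.
\]
So $J^\nu$ is uniformly integrable over all such configurations. The function
$F(x)/x^\nu$ is bounded and tends to $c_0$ at zero. Therefore
$u^{-\nu}\E F(uJ)-c_0\E[J^\nu]\to0$ as $u\downarrow0$, uniformly over the
configurations. Also
$\ell(\eta^{-1/2}x-r(o))=(1+o(1))\eta^{\alpha/2}\|x\|^{-\alpha}$ uniformly for
$\|x\|\ge d$. Thus $sI$ lies between $(1\pm o(1))s\eta^{\alpha/2}J$, and the claim
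follows from the monotonicity of $F$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:general}]
For $\Xi$ of unit density and $d>0$, call a point \emph{crowded} if another point
is at distance less than $d$. Let $p$ be the Palm probability of being crowded.
The other points form a stationary process $\Xi'$ of density $1-p$ whose points
are at least $d$ apart.

\emph{Finiteness and positivity.} We have $A_*\le A(\Lambda)<\infty$ by the
preceding proof. For $d=2$, the open unit discs around the points of $\Xi'$ are
disjoint, so $1-p\le1/\pi$. Hence
$A(\Xi)\ge(1-1/\pi)2^{-\alpha\nu}\E[h^\nu]$, and $A_*>0$.

\emph{Converse.} Fix $d$ so small that
$d^{-\alpha\nu}\E[h^\nu]\ge(1+\kappa_*)A_*$. Given any protocol, let
$\Xi=\eta^{1/2}\Phi_t$. The outage probability of a crowded transmitter is at
least
\[
 \E F\big(sh\,\ell(d\eta^{-1/2}+R)\big)\sim
 c_0s^\nu\eta^{\kappa_*}d^{-\alpha\nu}\E[h^\nu],
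\]
by dominated convergence. For the other transmitters, discard the interference
from the crowded ones, apply Lemma \ref{lem:hard} to $\Xi'$, and use
$A(\Xi')\ge(1-p)^{\kappa_*}A_*$. Uniformly over all protocols,
\[
 \frac{1-\p}{c_0s^\nu\eta^{\kappa_*}}\ge
 \big[(1+\kappa_*)p+(1-p)^{1+\kappa_*}\big]A_*-o(1)\ge A_*-o(1).
\]

\emph{Achievability.} If $\Xi'$ is rescaled to unit density, its value of $A$ is
at most $(1-p)^{-1-\kappa_*}A(\Xi)$, and $p\to0$ as $d\to0$. So $A_*$ is also the
infimum over unit-density processes with a positive minimum distance. Fix such a
$\Xi$, with minimum distance at least $d$, independent of $\Phi$.

Fix $\delta\in(0,1)$ and let $L=((1-\delta)/\eta)^{1/2}$. For each $x\in\Xi$,
select a node of $\Phi$ uniformly from the disc $B(Lx,\delta dL/2)$ if there is
one. These discs are disjoint, so the selected nodes have density
\[ \frac{\eta}{1-\delta}\,\P\big(\Phi\cap B(o,\delta dL/2)\ne\emptyset\big). \]
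This exceeds $\eta$ for small $\eta$, because $\Phi$ is almost surely nonempty.
Thin independently to obtain $\Phi_t$ of density exactly $\eta$.

Transmitters attached to $x,y\in\Xi$ are at least $(1-\delta)L\|x-y\|$ apart, and
a fraction $\eta L^2=1-\delta$ of the template points have a transmitter. Charge
the conditional interference moment of each transmitter to its template point.
Comparing means per unit area gives
\[ A(\eta^{1/2}\Phi_t)\le(1-\delta)^{-1-3\kappa_*}A(\Xi). \]
The points of $\eta^{1/2}\Phi_t$ are at least $(1-\delta)^{3/2}d$ apart, so Lemma
\ref{lem:hard} yields
\[
 \limsup_{\eta\to0}\eta^{-\kappa_*}\out(\eta)
 \le c_0s^\nu(1-\delta)^{-1-3\kappa_*}A(\Xi).
\]
Let $\delta\to0$ and take the infimum over $\Xi$. If $\Phi$ is isotropic, as in
\cite{gah}, a uniform rotation of the template makes $\Phi_t$ isotropic too.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:harm}}\label{app:harm}
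First let $f(y)=e^{-ty}$. Put $G(x)=e^{-t\|x\|^2}$ and take $g$ from Theorem A.
Poisson summation gives
\[
 \sum_{v\in\Lambda}g(\lambda v)=\lambda^{-2}\sum_{w\in\Lambda^*}\hat g(w/\lambda),
 \qquad\lambda>0.
\]
At $\lambda=1$ this reads $g(0)+E_f=\hat g(0)$. The nonnegative functions $G-g$
and $\hat g$ have zero gradient where they vanish. Differentiating at $\lambda=1$
therefore gives $-2P_f=-2\hat g(0)$. Thus
\begin{equation}\label{eq:values}
 \hat g(0)=P_f,\qquad P_f-E_f=g(0)=\int\hat g>0.
\end{equation}

Let $\E^o$ be the Palm expectation with the point $o$ retained. Give each
$x\in\Xi$ a weight $q_x=q(\Xi-x)$, where $q$ is bounded, measurable and
nonnegative, and let $\bar q=\E^o[q_o]$. Suppose for now that $q_x=0$ whenever $x$
has a neighbor within distance $d$. Then $\sum_xq_x|g(x)|$ is bounded by a
constant. Let $\mu$ be the restriction of $\sum_xq_x\delta_x-\bar q\,\d x$ to a
disc $B$. We have
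\[ \iint g(x-y)\,\mu(\d x)\mu(\d y)=\int\hat g\,|\hat\mu|^2\ge0. \]
Take expectations and divide by $|B|$. With $k_B(x)=|B\cap(B-x)|/|B|$, the
Campbell--Mecke formula gives
\[
 \E^o\Big[q_o\sum_{x\in\Xi}q_xg(x)k_B(x)\Big]\ge\bar q^{\,2}\int g(x)k_B(x)\,\d x.
\]
As the radius grows, $k_B\to1$, and dominated convergence removes $k_B$ from both
sides.

By mass transport,
$\E^o\sum_{x\ne o}q_o^2G(x)=\E^o\sum_{x\ne o}q_x^2G(x)$. Hence
\[
 \E^o[q_o^2S_f]=\E^o\sum_{x\ne o}\frac{q_o^2+q_x^2}{2}G(x)
 \ge\E^o\sum_{x\ne o}q_oq_xg(x)
 \ge\hat g(0)\bar q^{\,2}-g(0)\E^o[q_o^2].
\]
In view of \eqref{eq:values}, this is
\begin{equation}\label{eq:weighted}
 \E^o\big[q_o^2(S_f+P_f-E_f)\big]\ge P_f\,\bar q^{\,2}.
\end{equation}
For a general bounded $q\ge0$, set the weight to zero at points with a neighbor
within distance $d$ and let $d\downarrow0$. Monotone convergence gives
\eqref{eq:weighted} again.

The function $g$ no longer appears in \eqref{eq:weighted}, and both sides are
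linear in $f$. Integrating against $\sigma$ extends \eqref{eq:weighted} and the
inequality $P_f>E_f$ to every $f$ in the theorem. Now choose the bounded weight
$q_o=1/(S_f+P_f-E_f)$, which is zero if $S_f=\infty$. Then \eqref{eq:weighted}
becomes $\bar q\ge P_f\bar q^{\,2}$, which proves \eqref{eq:harm}.

Since $e^{-z}\le1/(1+z)$ for $z>-1$, we obtain \eqref{eq:exp} for $b=P_f$.
Jensen's inequality gives it for larger $b$, and $e^{-z}\ge1-z$ gives
$\EP[S_f]\ge E_f$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:exact}}\label{app:exact}
We first prove an inequality for moment polynomials. Let $\nu\ge3$ be an integer,
$p_1>0$ and $p_2,\dots,p_\nu\ge0$. For $x\in[0,\infty)^\nu$ define
\[
 \sum_{n\ge0}H_n(x)z^n=\exp\Big(\sum_{j=1}^\nu\frac{p_jx_j}{j}z^j\Big),\qquad
 u_n(x)=\frac{H_n(x)}{H_n(\one)},\qquad
 w_j=\frac{\partial u_\nu}{\partial x_j}(\one)\ge0,
\]
where $\one=(1,\dots,1)$. Put $\beta_j=0.8\,(0.13)^{j-1}$.

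\begin{lemma}\label{lem:poly}
If $\nu^{j-1}p_j/p_1^j\le\beta_j$ for $2\le j\le\nu$, then for all
$x\in[0,\infty)^\nu$,
\begin{equation}\label{eq:poly}
 u_\nu(x)\ge1+w_1(x_1-1)+\sum_{j=2}^\nu2jw_j\big(1-e^{-(x_j-1)/(2j)}\big).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Differentiating the generating function gives
$nH_n=\sum_{j=1}^np_jx_jH_{n-j}$ for $n\le\nu$, and
$\partial H_\nu/\partial x_j=p_jH_{\nu-j}/j$. Set
$\pi_{n,j}=p_jH_{n-j}(\one)/(nH_n(\one))$. Then $\sum_{j=1}^n\pi_{n,j}=1$, and
\begin{equation}\label{eq:rec}
 u_n=\sum_{j=1}^n\pi_{n,j}x_ju_{n-j},\qquad
 \frac{\partial u_\nu}{\partial x_j}=w_ju_{\nu-j},\qquad jw_j=\nu\pi_{\nu,j}.
\end{equation}
Since $iH_i(\one)\ge p_1H_{i-1}(\one)$, we have for $2\le j\le n\le\nu$
\begin{equation}\label{eq:k}
 k_{n,j}:=\frac{\pi_{n,j}}{\pi_{n,1}}
 \le\frac{p_j}{p_1}\Big(\frac{\nu-1}{p_1}\Big)^{j-1}\le\frac{\nu-1}{\nu}\beta_j.
\end{equation}
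We shall use the increasing functions
\[
 \psi(t)=\sum_{j\ge2}\beta_jt^{j-1}=\frac{0.104\,t}{1-0.13\,t},\qquad
 \varphi(t)=\sum_{j\ge2}2j(j-1)\beta_jt^{j-1}=\frac{0.416\,t}{(1-0.13\,t)^3}
\]
on $1\le t\le1.56$. Note that $\psi(1)<0.12$.

Let $\Gamma(x)$ be the left side of \eqref{eq:poly} minus the right side, and
suppose that it is negative somewhere. Choose $K>1$ so that
$[0,\infty)\times[0,K]^{\nu-1}$ contains such a point. On this set
$\Gamma\to\infty$ as $x_1\to\infty$, so it has a minimizer $x$, with
$\Gamma(x)<0$. If $p_j=0$, nothing depends on $x_j$, and we take $x_j=1$. We show
that $x=\one$, which contradicts $\Gamma(\one)=0$.

\emph{Step 1: the first coordinate.} Since $x_1$ can be increased,
$\partial\Gamma/\partial x_1=w_1(u_{\nu-1}-1)\ge0$. Write $\varpi=\pi_{\nu,1}$. By
\eqref{eq:rec}, $u_\nu\ge\varpi x_1$, $w_1=\nu\varpi$ and
$\sum_{j\ge2}2jw_j=2\nu(1-\varpi)$. Therefore
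\[ 0>\Gamma(x)\ge(\nu-1)\varpi(1-x_1)-(2\nu+1)(1-\varpi). \]
By \eqref{eq:k}, $(1-\varpi)/\varpi\le0.12(\nu-1)/\nu$. So
$1-x_1<0.12(2+1/\nu)\le0.28$. Thus $x_1>0.72$, the derivative in $x_1$ vanishes,
and $u_{\nu-1}=1$.

\emph{Step 2: the other coordinates.} The ratios $\rho_n=u_n/u_{n-1}$,
$1\le n\le\nu-1$, are positive and have product one. Write their maximum as $e^a$
and their minimum as $e^{-b}$, with $a,b\ge0$. For $2\le j\le n\le\nu$,
\[ e^{-(j-1)a}\le T_{n,j}:=u_{n-j}/u_{n-1}\le e^{(j-1)b}. \]
For $j\ge2$ we have
$\partial\Gamma/\partial x_j=w_j(T_{\nu,j}-e^{-(x_j-1)/(2j)})$. At the minimizer
this is at most zero if $x_j>1$, and at least zero if $x_j<1$. Hence
\begin{equation}\label{eq:box}
 1-2j(j-1)b\le x_j\le1+2j(j-1)a.
\end{equation}

\emph{Step 3: the ratios are all equal.} The recursion \eqref{eq:rec} can be
written as
\begin{equation}\label{eq:ratio}
 \rho_n-x_1=\sum_{j=2}^nk_{n,j}(x_jT_{n,j}-\rho_n).
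\end{equation}
It gives $\rho_n\ge x_1/1.12$, so $t:=e^b<1.12/0.72<1.56$. At an index where
$\rho_n=e^a\ge1$, \eqref{eq:k}, \eqref{eq:box} and \eqref{eq:ratio} give
\begin{equation}\label{eq:max}
 e^a-x_1\le\sum_{j\ge2}\beta_j\big[(1+2j(j-1)a)t^{j-1}-1\big]
 =a\varphi(t)+\psi(t)-\psi(1).
\end{equation}
At an index where $\rho_n=e^{-b}\le1$, use
$1-yT\le\min\{1,(1-y)_++(1-T)_+\}$, valid for $y,T\ge0$, to get
\begin{equation}\label{eq:min}
 x_1-e^{-b}\le\min\{\psi(1),\ b\varphi(1)+a\psi'(1)\}.
\end{equation}

Add \eqref{eq:max} to the first bound in \eqref{eq:min}. Since
$e^a\ge1+a+a^2/2$,
\begin{equation}\label{eq:boot}
 1-1/t\le\psi(t)+\tfrac12(\varphi(t)-1)_+^2.
\end{equation}
We have $\varphi(1.56)<1.281$ and $\psi(1.56)<0.204$. So the right side is less
than $0.244$, and $t<1.325$. Next, $\varphi(1.325)<1$ and $\psi(1.325)<1/6$, so
\eqref{eq:boot} improves this to $t<1.2$. In particular $b<0.2$, and
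\[
 1-e^{-b}\ge0.9\,b,\qquad\psi(t)-\psi(1)\le1.2\,\psi'(1.2)\,b\le0.176\,b.
\]
Now add \eqref{eq:max} to the second bound in \eqref{eq:min}. Using
$\varphi(1.2)<0.831$, $\psi'(1)<0.138$ and $\varphi(1)<0.632$, we find
\[ a+0.9\,b\le e^a-e^{-b}\le0.969\,a+0.808\,b. \]
Thus $a=b=0$. Then $x_j=1$ for $j\ge2$ by \eqref{eq:box}, and $x_1=\rho_1=1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:exact}]
Normalize $\E[h]=1$, and let $\Xi$ have unit density and $A(\Xi)<\infty$. Since
$\E[J^\nu\mid\Xi]\ge S_1^\nu$, the variable $S_1$ is integrable and all $S_j$ are
finite. Put $X_j=S_j/\zeta_j$. For $f(y)=y^{-j\alpha/2}$ we have $E_f=\zeta_j$ and
$P_f=j\alpha\zeta_j/2$, and Theorem \ref{thm:harm} gives $\EP[X_j]\ge1$. In cases
(a) and (b), $\E[J^\nu\mid\Xi]$ equals $S_1$, $S_1^2+\chi_2S_2$ or $S_1^\nu$, and
Jensen's inequality gives $A(\Xi)\ge A(\Lambda)$.

In case (c), take $p_j=\chi_j\zeta_j/(j-1)!$. Given $\Xi$, the series for $J$
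converges in $L^\nu$ and has cumulants $\chi_jS_j$. Hence
\[ \E[J^\nu\mid\Xi]=\nu!\,H_\nu(X)=A(\Lambda)\,u_\nu(X). \]
Since $\log Z$ is convex, $Z(j\alpha)/Z(\alpha)^j$ is non-decreasing in $\alpha$.
So for $j\ge2$ and $\alpha\le4$,
\[
 \frac{\nu^{j-1}p_j}{p_1^j}\le\frac{\zeta_j}{\zeta_1^j}\le\frac{Z(4j)}{Z(4)^j}
 \le\frac{6.11}{7.71^j}\le\beta_j,
\]
and Lemma \ref{lem:poly} applies. Moreover $P_f\le2j\zeta_j$, so \eqref{eq:exp}
gives $\EP[e^{-(X_j-1)/(2j)}]\le1$. Taking expectations in \eqref{eq:poly} yields
$\EP[u_\nu(X)]\ge1$, that is, $A(\Xi)\ge A(\Lambda)$.
\end{IEEEproof}

\end{document}
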